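# A solution of the Rojas–Ye real analogue of Smale's 17th problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas and Ye asked whether, for fixed $n$, the real roots of a random system of $n$ equations in $n$ variables, with $m$ monomials and exponents at most $D$, can be approximated in average time $(m\log D)^{\nu(n)}$. We show that they can, by a deterministic algorithm that never returns a wrong answer. Every $\nu>n+1$ works, and no $\nu<n-1$ does. For fixed $n$ and $m$ the average time is quasi-linear in $\log D$. The upper bounds count bit operations, hold for all moments of the running time, and extend to small random perturbations of an arbitrary system.

## 1. Introduction

Consider a real system $F=(f_1,\dots,f_n)$,
$$f_i(x)=\sum_{a\in A_i}c_{ia}x^a,\qquad A_i\subset\{0,\dots,D\}^n,\quad 1\le |A_i|\le m,\quad c_{ia}\neq0,$$
where $m,D\ge2$. A point $x^{(0)}$ is an *approximate root* of $F$, with associated root $x^*$, if its Newton iterates are defined and satisfy
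$$\|x^{(k)}-x^*\|_2\le 2^{1-2^k}\|x^{(0)}-x^*\|_2\qquad(k\ge0).$$

The system can have $D^n$ complex roots, but Khovanskii [14] bounded the number of its nonsingular real roots independently of $D$. Rojas and Ye [22] posed the algorithmic counterpart as the "Real Analogue of Smale's 17th Problem".

> **Problem.** Fix $n$, and let $F$ have $m$ distinct monomials and independent standard Gaussian coefficients. Is there a uniform algorithm that finds approximate roots for all real roots of $F$, with average arithmetic complexity $O((m\log D)^\nu)$, where $\nu$ depends only on $n$?

### Previous results

General algorithms for real solving, such as [20], take time polynomial in $D$ for fixed $n$. Time polynomial in $\log D$ was known in the following cases.

* **One variable.** Rojas and Ye [22] treated trinomials. Sagraloff [23] and Jindal and Sagraloff [13] gave algorithms for any number of terms. Ergür, Tonelli-Cueto and Tsigaridas [10] proved expected bit complexity $\tilde O(m^{12}b^2\log^3D)$ for random $b$-bit coefficients with $b>\log^3D$.
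* **Binomial systems.** Paouris, Phillipson and Rojas [19] find a real approximate root with $O(n^2\log(nD))$ arithmetic operations on average.
* **At most $n+2$ monomials in total.** Rojas [21] counts the real roots in time $(n\log(DH))^{O(n)}$, for generic integer coefficients bounded by $H$. He leaves open both counting for $n+3$ monomials and approximating for $n+2$.

The real polyhedral homotopy of Ergür and de Wolff [11] applies when the coefficients satisfy certain inequalities. The expected *number* of real roots is polynomial in $m$ [4, 9], but these bounds do not give algorithms. To my knowledge, the Problem was open for every $n\ge2$.

### New results

Logarithms are to base 2. Write $c_{ia}=\pm\mu_{ia}2^{e_{ia}}$, with *mantissa* $\mu_{ia}\in[1,2)$ and *magnitude* $e_{ia}\in\mathbb Z$. The algorithm receives the supports, signs and magnitudes in binary, and reads binary digits of the mantissas as needed. It outputs floating-point vectors. We count bit operations on a random-access machine.

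Let $\rho,\beta\ge2$. Call the coefficients *$(\rho,\beta)$-random* if they are independent and each has a density $\varphi$, possibly depending on $(i,a)$, with
$$\sum_{k\in\mathbb Z}2^k\sup_{2^k\le|t|<2^{k+1}}\varphi(t)\le\rho,\qquad \int\big|\log|t|\big|\,\varphi(t)\,dt\le\beta .$$
For a Gaussian $N(\theta,\sigma^2)$ one can take $\rho=O(1+|\theta|/\sigma)$, as is seen by splitting the sum at $2^k=2(|\theta|+\sigma)$, and $\beta=O(\log(2+|\theta|+\sigma+1/\sigma))$.

**Theorem 1.** There is a deterministic algorithm with the following properties.

(a) Whenever it halts, its output consists of exactly one approximate root for each isolated root of $F$ in $(\mathbb R^*)^n$.

(b) For any supports and $(\rho,\beta)$-random coefficients it halts almost surely. With $\Lambda=\log(D\beta)$, its running time $T$ satisfies, for every $r\ge1$,
$$(\mathbb E\,T^r)^{1/r}\le C_{n,r}\; m^{n+1}\min(m,\Lambda)^n\,\Lambda\;(\log\Lambda)^\kappa(\log m\rho)^{\kappa n},$$
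where $\kappa$ is an absolute constant.

(c) Under the same hypothesis, the probability that it reads more than $t$ digits of some mantissa before it has counted the roots in each orthant is at most $(m\rho)^{C}2^{-t/C}$. Here $C$ depends only on $n$, so this bound is independent of $D$.

The dependence on $\rho$ is polylogarithmic. So an arbitrary system, after a random relative perturbation of size $2^{-b}$, is solved in expected time polynomial in $b$ and the size of its sparse encoding.

**Corollary 2.** The Problem has a positive answer for every $\nu>n+1$. The average time is also at most $m^{2n+1+o(1)}(\log D)^{1+o(1)}$. No algorithm that lists the roots achieves $\nu<n-1$.

If each $f_i$ has a constant term, then almost surely all real roots are nonsingular and lie in $(\mathbb R^*)^n$. Other supports can force singular roots, or continua of roots, on coordinate subspaces. In all cases we almost surely find every isolated real root. A singular one is represented by an approximate root of the restriction of $F$ to its coordinate subspace.

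**Corollary 3.** Fix $n$ and any supports, and let $H\ge2$. For all but a fraction $m^CH^{-1/C}$ of the systems with coefficients in $\{\pm1,\dots,\pm H\}$, the algorithm halts in time $O\big(m^{2n+1}(\log D)^{1+o(1)}(\log H)^{\kappa n}\big)$.

I make no worst-case claim: the algorithm may run forever on a set of inputs of measure zero.

### The method and its sources

The starting point is Deng's work [6] on the topology of plane curves. Deng uses the tropical subdivision given by the logarithms of the coefficients themselves. The singular points along a homotopy are confined to regions where a few terms dominate, and these regions are searched in coordinates adapted to those terms. Anti-concentration shows that such points are rare when the coefficients are widely spread. The measured running times hardly depend on the degree, but [6] gives neither a complexity bound nor a certificate.

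We apply the same plan, localization by dominant terms followed by anti-concentration, to square systems in any dimension. We triangulate the tropical subdivision and cut each simplex into dyadic boxes. Only a few boxes matter, and their number is bounded independently of $D$. On each box the normalized system extends to a bounded holomorphic map, so it can be replaced by a polynomial system of low degree.

Tropical hypersurfaces of this kind were studied in [1]. Piecewise low-degree approximation was used for univariate root finding by Moroz [18] and by Imbach and Moroz [12]. Analytic charts on logarithmic scales appear in work of Yomdin [25] and of Binyamini and Novikov [2]. Lemma 10 is an elementary case of Yomdin's quantitative Sard theorem [24].

## 2. Conventions and standard tools

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for its operator norm, and a prime for the Jacobian matrix. The letter $C$ and the constants in $O(\cdot)$ depend only on $n$ and can be computed from $n$. The letter $\kappa$ denotes absolute constants. Both may change from line to line. Put $\tilde O(X)=O(X(\log 2X)^\kappa)$ and
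$$B=2+\max|e_{ia}|,\qquad L=\log(DB).$$

**(T1)** A simplicial $2n$-polytope with $N$ vertices has $O(N^n)$ facets [15]. The face lattice of the convex hull of $N$ points in $\mathbb R^{2n}$ can be computed with $O(N^{n+1})$ operations, the numerical ones being determinants of bounded order in the coordinates [7, §8.4].

**(T2)** Consider a Boolean combination of $O(1)$ polynomial inequalities in $n$ variables, of degree at most $d\ge2$, with $b$-bit integer coefficients. Whether it has a real solution can be decided in time $O(b^\kappa d^{\kappa n})$ [20, Theorem 1.1].

**(T3)** A subset of $\mathbb R^n$ defined by $O(1)$ simultaneous weak polynomial inequalities of degree at most $d$ has $O(d^n)$ connected components [16].

**(T4)** Arithmetic operations and elementary functions can be evaluated to $b$ digits in time $\tilde O(b)$ [3].

**(T5)** Suppose that $\Psi(w^*)=0$, that $\|\Psi'(w^*)^{-1}\|\le\alpha_1$, and that $\Psi'$ is $\alpha_2$-Lipschitz on a ball about $w^*$ of radius at most $1/(2\alpha_1\alpha_2)$. Then a Newton step from a point $w$ of this ball ends within $\alpha_1\alpha_2|w-w^*|^2$ of $w^*$. This follows from $\|\Psi'(w)^{-1}\|\le2\alpha_1$ and Taylor's formula.

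If the differences $a-a'$, with $a,a'\in A_i$ and $1\le i\le n$, do not span $\mathbb R^n$, then the roots in $(\mathbb R^*)^n$ are invariant under a one-parameter group of scalings. None is isolated, and the algorithm returns the empty list. From now on we assume that the differences span.

## 3. Tropical charts

For $v=(u,y,\tau)\in\mathbb R^n\times\mathbb R^n\times\mathbb R$ define the linear forms
$$s_{ia}(v)=y_i-\langle a,u\rangle-e_{ia}\tau$$
and the cone
$$K=\{v:\ \tau\ge0,\ s_{ia}(v)\ge0\text{ for all }i,a\}.$$
If all these forms and $\tau$ vanish at $v$, then $u$ is orthogonal to all the differences, so $v=0$. Thus $K$ is pointed.

A *chart* consists of rational vectors $v_0,\dots,v_n\in K$ and exponents $a_i\in A_i$, $1\le i\le n$, such that:

* the last coordinates $\tau_j$ of the $v_j$ satisfy $\tau_0=1$ and $\tau_j\in\{0,1\}$;
* the projections of the $v_j$ to $(u,\tau)$-space are linearly independent;
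* $s_{ia_i}(v_j)=0$ for all $i,j$.

Its *domain* is $I=I_1\times\dots\times I_n$, where $I_j=[0,1]$ if $\tau_j=1$ and $I_j=[0,\infty)$ if $\tau_j=0$. For $z\in I$ put
$$q(z)=1+\sum_{j=1}^n\tau_jz_j\in[1,n+1],\qquad (u(z),y(z),1)=\frac{v_0+\sum_{j=1}^n z_jv_j}{q(z)} .$$
The map $z\mapsto u(z)$ is injective.

**Lemma 4.** From the supports and magnitudes alone one can compute $O(m^n)$ charts, with entries of $O(L)$ bits, such that the sets $u(I)$ cover $\mathbb R^n$ and the sets $u(\operatorname{int}I)$ are pairwise disjoint. This takes time $m^{n+1}(\log m)^\kappa\tilde O(L)$.

*Proof.* The forms defining $K$ are positive at $(0,(B,\dots,B),1)$. Normalize them to equal 1 there. Their convex hull is a $2n$-polytope $\Pi$ with at most $nm+1$ vertices, whose face lattice is dual to that of $K$. Compute this lattice by (T1). By Cramer's rule, the extreme rays of $K$ have generators of $O(L)$ bits, which we scale so that $\tau\in\{0,1\}$.

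The polytope $\Pi$ has $O(m^n)$ complete flags. Indeed, pulling its vertices [5] triangulates its boundary, and this triangulation is combinatorially the boundary of a simplicial polytope. So it has $O(m^n)$ complete flags by (T1). Given a complete flag of $\Pi$, choose in each of its proper faces a simplex of full dimension containing the one chosen before. This flag of simplices determines the original flag. Hence $K$ too has $O(m^n)$ complete flags.

For $(a_1,\dots,a_n)\in\prod A_i$ consider the face of $K$ on which all $s_{ia_i}$ vanish. It projects bijectively onto the set of $(u,\tau)$, $\tau\ge0$, at which $a_i$ maximizes $\langle a,u\rangle+e_{ia}\tau$ over $A_i$ for every $i$. Hence the $(n+1)$-dimensional faces of this form project to cones that cover the half-space $\tau\ge0$ and have disjoint interiors.

Order the extreme rays of $K$, and take the pulling triangulation of each such face $\Phi$. Explicitly, for each flag $\Phi_1\subset\dots\subset\Phi_{n+1}=\Phi$ with $\dim\Phi_j=j$, take the first ray of each $\Phi_j$, and keep the cone they span if they are distinct. This gives $O(m^n)$ simplicial cones in total.

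The slice $\tau=1$ of one such cone is
$$\Big\{\sum_j\lambda_jv_j:\ \lambda_j\ge0,\ \sum_j\tau_j\lambda_j=1\Big\}.$$
Split it into at most $n+1$ pieces, according to which $\lambda_j$ with $\tau_j=1$ is largest. In each piece, renumber that index to be $0$ and put $z_j=\lambda_j/\lambda_0$. These are the required charts. ∎

Fix a chart and an orthant $\omega\in\{\pm1\}^n$. Put $x_j(z)=\omega_j2^{u_j(z)}$ and define
$$g_i(z)=2^{-y_i(z)}f_i(x(z))=\sum_{a\in A_i}\pm\mu_{ia}\,2^{-s_{ia}(z)},\tag{1}$$
where
$$s_{ia}(z)=\frac{s_{ia}(v_0)+\sum_{j}s_{ia}(v_j)z_j}{q(z)}.\tag{2}$$
The signs in (1) depend only on $\omega$ and the signs of the coefficients. The zeros of $g$ correspond to roots of $F$. We will use two facts repeatedly: all the numbers $s_{ia}(v_j)$ are nonnegative, and the term $a=a_i$ of $g_i$ is the constant $\pm\mu_{ia_i}$.

## 4. Localization to a few boxes

Let $p\ge1$ be an integer. For $1\le j\le n$ let $S_j$ be the set of nonzero numbers among $\tau_j$ and the $s_{ia}(v_j)$. It is nonempty because $v_j\neq0$.

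Call an interval $[2^k,2^{k+1}]\subset I_j$, $k\in\mathbb Z$, *active* if
$$2^{-p}\le 2^ks\le2^p\quad\text{for some }s\in S_j .$$
An active interval exists. If $\tau_j=1$, take $k=-1$ and $s=1$. If $\tau_j=0$, every $k$ is available. An *active box* is a product of active intervals.

There are at most $(nm+1)(2p+1)$ active intervals in $I_j$. They satisfy $|k|\le CL+p$, because the elements of $S_j$ have $O(L)$ bits. So the number of active boxes, over all charts and orthants, is
$$O\big(m^n\,p^n\min(m,L)^n\big).\tag{3}$$

**Lemma 5.** If $z\in I$ is not in the interior of an active box, there is a point $\hat z$ on the boundary of an active box with $|g(z)-g(\hat z)|\le Cm2^{-p}$.

*Proof.* Let $U_j$ be the union of the active intervals in $I_j$. Move each $z_j$ in turn to a nearest point of $U_j$. The resulting point $\hat z$ lies on the boundary of an active box, whether or not any coordinate has moved. Each coordinate travels only through $I_j\setminus U_j$.

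Consider one term $2^{-s(z)}$ of (1), with $s=s_{ia}$, and write $s_j=s(v_j)$. We have $\partial_js=(s_j-\tau_js)/q$, $q\ge1$, $s(z)\ge s_jz_j/(n+1)$ and $s2^{-s}\le1$. Therefore, throughout $I$,
$$\big|\partial_j2^{-s(z)}\big|\le s_j2^{-s_jz_j/(n+1)}+\tau_j .\tag{4}$$

Let $z_j\in I_j\setminus U_j$. For every $\sigma\in S_j$, either $\sigma z_j<2^{1-p}$ or $\sigma z_j>2^p$. So the integral of the first summand of (4) over $I_j\setminus U_j$ is at most
$$2^{1-p}+\int_{2^p}^\infty2^{-t/(n+1)}dt\le C2^{-p}.$$
If $\tau_j=1$, then $1\in S_j$ and $z_j\le1$, so $z_j<2^{1-p}$. Hence the second summand contributes at most $2^{1-p}$.

Summing over the $n$ coordinates and the at most $m$ terms proves the lemma. ∎

Parametrize an active box by the cube $Q=[-1,1]^n$ through $z_j=2^{k_j-1}(3+\xi_j)$, and put $G(\xi)=g(z)$.

**Lemma 6.** The map $G$ is holomorphic near the complex polydisc $|\xi|\le2$, and $|G|\le2m$ on this polydisc.

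*Proof.* If $|\xi_j|\le2$, then $|\arg z_j|\le\arcsin(2/3)<\pi/4$. The numerator and denominator of (2) are nonnegative combinations of $1,z_1,\dots,z_n$. So both lie in the closed sector $|\arg|\le\pi/4$, and $\operatorname{Re}q\ge1$. Hence $\operatorname{Re}s_{ia}\ge0$ and $|2^{-s_{ia}}|\le1$. ∎

By Cauchy's estimates, the first and second derivatives of $G$ are $O(m)$ on $Q$. Fix $M=Cm^n\ge1$ that exceeds the factor $Cm$ in Lemma 5 and has the following properties on $Q$:

* $\|G'\|\le M$, and $G'$ is $M$-Lipschitz;
* the adjugate of $G'$ has norm at most $M$;
* $|\det(G'+E)-\det G'|\le M\|E\|$ whenever $\|E\|\le1$.

From now on $p$ is a power of two and $\varepsilon=2^{-p/2}$. We require
$$10M\varepsilon\le1 .\tag{5}$$
The least such $p$ is denoted by $p_0$. It is of order $\log m$.

## 5. Solving in one box

Call a box, or its map $G$, *$\eta$-regular* if
$$|G|\ge\eta\ \text{ on }\partial Q,\qquad\max(|G|,|\det G'|)\ge\eta\ \text{ on }Q .$$

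**Lemma 7.** Let $G$ be $\varepsilon$-regular, and let $\xi_0\in Q$ satisfy $|G(\xi_0)|\le\varepsilon^6$. Then the closed ball of radius $\varepsilon^3$ about $\xi_0$ lies in $\operatorname{int}Q$ and contains exactly one zero of $G$. This zero is within $\varepsilon^4$ of $\xi_0$. Moreover $\|G'(\xi_0)^{-1}\|\le M/\varepsilon$.

*Proof.* On the part of the ball inside $Q$ we have $|G|\le\varepsilon^6+M\varepsilon^3<\varepsilon$. So the ball misses $\partial Q$. Also $|\det G'(\xi_0)|\ge\varepsilon$, which gives the bound on the inverse.

On the ball, the map $\xi\mapsto\xi-G'(\xi_0)^{-1}G(\xi)$ has Lipschitz constant at most $M^2\varepsilon^2\le1/100$. It moves $\xi_0$ by at most $M\varepsilon^5\le\varepsilon^4/10$. Apply the contraction principle. ∎

In particular, distinct zeros of an $\varepsilon$-regular map in $Q$ are more than $\varepsilon^3\ge10\varepsilon^4$ apart.

**Proposition 8.** In time $m\,p^{\kappa n}\tilde O(L)$, reading $O(p)$ digits of each mantissa, one can accept or reject an active box so that:

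1. every accepted box is $\varepsilon$-regular;
2. every $3\varepsilon$-regular box is accepted;
3. an accepted box contains $O(p^n)$ zeros, and the procedure returns one point within $2\varepsilon^4$ of each.

*Proof.* **Approximation.** By Lemma 6, the Taylor coefficient of $\xi^\gamma$ in $G$ has norm at most $2m\,2^{-(\gamma_1+\dots+\gamma_n)}$. Reduce all exponents in the Taylor series modulo an integer $d$. The result is the polynomial map of degree less than $d$ in each variable that agrees with $G$ at the $n$-tuples of $d$-th roots of unity. Only terms with some $\gamma_j\ge d$ are changed, so the values and first derivatives on $Q$ change by $O(m2^{-d/2})$.

Take $d=Cp$. Evaluate $G$ at these $d^n$ points to accuracy $2^{-Cp}$ and apply the inverse discrete Fourier transform. Each evaluation costs $m\tilde O(L+p)$ by (T4): compute (2) with $O(L+p)$ digits, discard the negligible terms, and exponentiate. Since $|2^{-s_{ia}}|\le1$, only $O(p)$ digits of the mantissas are needed.

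We obtain a real polynomial map $P$ of degree $O(p)$, with dyadic coefficients of $O(p)$ bits, such that
$$|P-G|\le\varepsilon^7,\qquad\|P'-G'\|\le\varepsilon^7\quad\text{on }Q.$$
It follows that $|\det P'-\det G'|\le M\varepsilon^7\le\varepsilon$.

**The test.** Accept if and only if $P$ is $2\varepsilon$-regular. This is decided by (T2), and gives 1 and 2.

**The zeros.** Suppose the box is accepted, and let
$$W=\{\xi\in Q:|P(\xi)|\le\varepsilon^7\}.$$
This set contains all zeros of $G$ in $Q$. On $W$ we have $|G|\le2\varepsilon^7\le\varepsilon^6$. By Lemma 7, $W$ lies in the union of the disjoint closed balls of radius $\varepsilon^4$ about the zeros. So distinct zeros lie in distinct components of $W$, and by (T3) there are $O(p^n)$ zeros.

Subdivide $Q$ dyadically down to cubes of side $\varepsilon^4$. At each of the $O(p)$ levels, use (T2) to keep only the closed cubes that meet $W$. Each of the balls meets at most $4^n$ cubes of a level, so $O(p^n)$ cubes are kept per level.

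The centre of every final cube is within $2\varepsilon^4$ of a zero, and every zero occurs. Two centres belong to the same zero if and only if they are at most $4\varepsilon^4$ apart. Keep one centre for each zero. ∎

It remains to pass from $\xi$ to the original variables. Their sizes may differ enormously, which matters because approximate roots are defined by the Euclidean norm.

**Proposition 9.** Let $\xi^*$ be a zero in an accepted box, and let $x^*$ be the corresponding root of $F$. Then $x^*$ is nonsingular. From a point within $2\varepsilon^4$ of $\xi^*$ one can compute an approximate root of $F$ associated with $x^*$ in time $m\tilde O(L+p)$.

*Proof.* Let $z^*$ correspond to $\xi^*$. Introduce relative coordinates $w$ by $x_j=x_j^*(1+w_j)$, and put
$$\Psi_i(w)=2^{-y_i(z^*)}f_i(x)=\sum_{a\in A_i}\pm\mu_{ia}2^{-s_{ia}(z^*)}(1+w)^a .$$
Newton's method for $F$ corresponds exactly to Newton's method for $\Psi$. The coefficients in this sum are at most 2 in absolute value. So $\Psi'$ is $\alpha_2$-Lipschitz on $|w|\le1/D$, with $\alpha_2=CmD^2$.

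Since $|k_j|\le CL+p$, both $|u|$ and $\|\partial u/\partial\xi\|$ are at most $2^{C(L+p)}$ on $Q$. Since $\Psi(0)=0$, the chain rule gives
$$G'(\xi^*)=\ln2\cdot\Psi'(0)\,\frac{\partial u}{\partial\xi}(\xi^*).$$
By Lemma 7, $\Psi'(0)$ is invertible and $\|\Psi'(0)^{-1}\|\le\alpha_1:=2^{C(L+p)}$. Choose $\delta=2^{-C(L+p)}$ with $3\delta\le1/D$ and $18\alpha_1\alpha_2\delta\le1$.

Apply (T5) to $G$, with the constants $M/\varepsilon$ and $M$, on the ball of radius $\varepsilon^3$ about $\xi^*$. It shows that $O(\log(L+p))$ Newton steps, carried out with $O(L+p)$ digits, give $\xi^*$ to any prescribed accuracy $2^{-C(L+p)}$. From this we compute $u(z^*)$. We then compute a floating-point vector $x^{(0)}$ that approximates $(1+2\delta)x^*$ with relative error at most $\delta/2$ in each coordinate.

Because of this deliberate offset, the relative coordinates of $x^{(0)}$ satisfy $\delta\le w_j^{(0)}\le3\delta$ for every $j$. By (T5), for $k\ge1$,
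$$|w^{(k)}|\le3\delta\cdot6^{1-2^k}\le\delta\,2^{1-2^k}.$$
Hence $|x_j^{(k)}-x_j^*|\le2^{1-2^k}|x_j^{(0)}-x_j^*|$ in every coordinate, so $x^{(0)}$ is an approximate root. ∎

## 6. The algorithm

1. Compute the charts of Lemma 4, and set $p=p_0$.
2. Apply Proposition 8 to every active box of every chart and orthant. If some box is rejected, double $p$ and repeat this step.
3. Apply Proposition 9 to each zero found, and output the results.

**Proof of Theorem 1(a).** Suppose all boxes are accepted. Then $|g|\ge\varepsilon$ on the boundary of every active box. By Lemma 5 and (5),
$$|g(z)|\ge\varepsilon-M\varepsilon^2>0$$
at every $z\in I$ that is not interior to an active box. This covers the unbounded parts of $I$ and its boundary.

Every root of $F$ in $(\mathbb R^*)^n$ is a zero of $g$ for some chart and orthant, so it lies in the interior of an active box. By Lemma 4, the interiors of distinct boxes have disjoint images in $(\mathbb R^*)^n$. So each root is found exactly once, and Proposition 9 applies to it. ∎

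Let $p_*$ be the final value of $p$. By (3), Lemma 4 and Propositions 8 and 9,
$$T\le m^{n+1}\min(m,L)^n\,p_*^{\kappa n}\,\tilde O(L).\tag{6}$$
Steps 1 and 2 already count the roots in each orthant, and they read $O(p_*)$ digits of each mantissa.

## 7. The probability of rejection

**Lemma 10.** Let $h:Q\to\mathbb R^n$ satisfy $\|h'\|\le M$, with $h'$ $M$-Lipschitz, and let $0<\eta\le1$. The set of $c\in\mathbb R^n$ for which $c+h$ is not $\eta$-regular has volume $O(M^n\eta^{1/(2n)})$.

*Proof.* If the first condition of regularity fails, then $-c$ is within $\eta$ of $h(\partial Q)$. Cover $\partial Q$ by $O(\eta^{1-n})$ sets of diameter $\eta$. Each accounts for volume $O((M\eta)^n)$, so the total is $O(M^n\eta)$.

If the second condition fails, then $-c$ is within $\eta$ of $h(\xi)$ for some $\xi$ with $|\det h'(\xi)|<\eta$. Put $r=\eta^{1/(2n)}$, and divide $Q$ into $O(r^{-n})$ cubes of side at most $r$.

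Suppose one of these cubes contains a point $\xi_0$ with $|\det h'(\xi_0)|<\eta$. The least singular value of $h'(\xi_0)$ is at most $\eta^{1/n}=r^2$. So there is a Euclidean unit vector $\ell$ with $\|\ell^{\mathsf T}h'(\xi_0)\|_2\le r^2$. By Taylor's formula, $\ell^{\mathsf T}h$ varies by $O(Mr^2)$ on the cube.

Since $\eta\le r^2$, the $\eta$-neighbourhood of the image of the cube lies in a ball of radius $O(Mr)$ and in a slab of width $O(Mr^2)$. Its volume is $O(M^nr^{n+1})$. Summing over the cubes gives $O(M^nr)$. ∎

**Proof of Theorem 1(b) and (c).** Condition on the signs and magnitudes of all coefficients. This fixes the charts and, for each $p$, the active boxes. The mantissas remain independent.

Suppose $c_{ia}$ has density $\varphi$, and its observed sign and magnitude $e$ have joint probability $\pi>0$. The conditional density of $\mu_{ia}$ is at most
$$R_{ia}=\frac{2^e}{\pi}\sup_{2^e\le|t|<2^{e+1}}\varphi(t).$$
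The random variables $R_{ia}$ are independent. Summing over the two signs and all $e$ gives $\mathbb E R_{ia}\le2\rho$. Hence
$$R:=\prod_{i=1}^n\sum_{a\in A_i}R_{ia}\quad\text{satisfies}\quad\mathbb ER\le(2m\rho)^n .$$

Fix an active box. By (1),
$$G=(\pm\mu_{1a_1},\dots,\pm\mu_{na_n})+h,$$
where $h$ involves only the other mantissas, and $h'=G'$. Condition on those mantissas too. The constant vector has density at most $R$. By Proposition 8 and Lemma 10 with $\eta=3\varepsilon$, the box is rejected with conditional probability $O(RM^n2^{-p/(4n)})$.

By (3) there are $O(m^{2n}p^n)$ boxes, whatever the value of $L$. A union bound, followed by taking expectations, gives
$$\Pr[\text{some box is rejected at precision }p]\le C m^{2n}p^n(2m\rho)^nM^n2^{-p/(4n)}\le(m\rho)^C2^{-p/(5n)} .$$

If $p_*>t\ge p_0$, there was a rejection at some $p\in(t/2,t]$. Since $p_0=O(\log m)$, after enlarging $C$ we have for all $t\ge0$
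$$\Pr[p_*>t]\le(m\rho)^C2^{-t/(10n)} .\tag{7}$$
This proves almost sure termination and part (c). It also gives $(\mathbb E\,p_*^r)^{1/r}\le C_{n,r}\log(m\rho)$ for every $r$.

Finally, $\mathbb EB\le3+nm\beta$. By Markov's inequality,
$$\Pr[\log B>\log(3+nm\beta)+t]\le2^{-t}.$$
So $X=\max(1,L/\Lambda)$ satisfies $(\mathbb EX^r)^{1/r}\le C_{n,r}\log m$ for every $r$. From (6),
$$T\le C\,m^{n+1}\min(m,\Lambda)^n\,\Lambda(\log\Lambda)^\kappa\,(Xp_*)^{\kappa n}.$$
The Cauchy–Schwarz inequality now gives (b). ∎

## 8. Proofs of the corollaries

### Corollary 2: the upper bound

For standard Gaussians, $\rho$ and $\beta$ are absolute constants. In the real-number model of [22], the sign and magnitude $e$ of a coefficient are found with $O(1+|e|)$ operations, which is $O(1)$ on average. Each digit of its mantissa takes $O(1)$ more. A floating-point output is converted to a real number by repeated squaring. So Theorem 1 gives the stated bounds, in both models, for the isolated roots in $(\mathbb R^*)^n$.

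It remains to treat roots with zero coordinates. For $J\subset\{1,\dots,n\}$, set $x_j=0$ for $j\notin J$ and delete the equations that vanish identically. Call the resulting system $F_J$, and let $k$ be its number of equations.

Solving each equation of $F_J$ for one coefficient writes the system on $(\mathbb R^*)^J$ as $c=h(x)$, where $c\in\mathbb R^k$ has a density and is independent of $h$. By Sard's theorem, the zero set is almost surely empty or a manifold of dimension $|J|-k$. So isolated roots occur only when $k=|J|$. Run the algorithm on each of these at most $2^n$ square systems, and output the origin exactly if it is a root. This finds all isolated real roots.

We check that when such a root is nonsingular for $F$, the output is almost surely an approximate root of $F$ itself. On $(\mathbb R^*)^J$ the Jacobian of $F$ is block triangular. Its diagonal blocks are $F_J'(x)$ and
$$E(x)=(\partial f_i/\partial x_j)_{i\text{ deleted},\ j\notin J}.$$
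Wherever both blocks are invertible, the Newton steps of $F$ and $F_J$ coincide.

The entries of $E$ are linear forms in disjoint sets of coefficients, none of which occurs in $F_J$. Which entries are the zero form does not depend on $x\in(\mathbb R^*)^J$. So $\det E(x)$, as a polynomial in these coefficients, is either zero for every such $x$ or nonzero for every such $x$. In the first case all roots in $(\mathbb R^*)^J$ are singular. In the second case, conditionally on $F_J$, the matrix $E$ is almost surely invertible at all the countably many Newton iterates. ∎

### Corollary 2: the lower bound

Let $n\ge2$, $t\ge2$, $R=8nt$ and $\ell=\lceil\log(2tR^2)\rceil$. Consider
$$f_i=\sum_{j=0}^tc_{ij}\,x_i^j\,x_n^{\ell j^2}\quad(i<n),\qquad f_n=c_0+c_1x_n ,$$
with standard Gaussian coefficients. Here $m=O(t)$ and $\log D=O(\log t)$.

With probability more than $1/4$, the root of $f_n$ satisfies $0<|x_n|\le1/2$. Independently, with probability at least $1/2$, all $|c_{ij}|$ lie in $[1/R,R]$. Assume both, and put $\theta=|x_n|^\ell\le1/(2tR^2)$.

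On the complex circle $|x_i|=\theta^{-2j}$, the $k$-th term of $f_i$ has modulus $|c_{ik}|\theta^{(k-j)^2-j^2}$. So the $j$-th term exceeds the sum of the moduli of the others. By Rouché's theorem, $f_i$ has exactly one root $x_i$ between any two consecutive circles, $0\le j\le t$. By conjugation, these $t$ roots are real.

The expected number of nonsingular real roots is therefore at least $t^{n-1}/8$. Listing them in average time $O((t\log t)^\nu)$ forces $\nu\ge n-1$. ∎

### Corollary 3

Draw each $\tilde c_{ia}$ uniformly from $\{1\le|t|<H+1\}$, and round it towards zero to get $c_{ia}$. Then $c_{ia}$ is uniform on $\{\pm1,\dots,\pm H\}$, and the $\tilde c_{ia}$ satisfy our hypothesis with $\rho=2$.

Except with probability at most $nm/\sqrt H$, all $|c_{ia}|$ are at least $\sqrt H$. In that case $c_{ia}$ and $\tilde c_{ia}$ have the same sign, the same magnitude, and the same first $\lfloor\frac12\log H\rfloor$ digits.

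By (7), except with probability $m^CH^{-1/C}$, Steps 1 and 2 on the input $\tilde c$ read no other digits and end with $p_*\le\log H$. They then run identically on the input $c$. Theorem 1(a) and the bound (6) hold for every input on which the algorithm halts. Since $L=O(\log D+\log\log 2H)$, the corollary follows. ∎
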